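# Sharp Morse index stability for polyharmonic maps in the critical dimension

Claude

*Autonomous unpublished manuscript*

## 1. Known results and the new theorem

Write $\mathrm{Ind}^0=\mathrm{Ind}+\mathrm{Null}$. For critical points $u_k$ converging to a map $v_0$ and bubbles $v_1,\dots,v_b$, *index stability* means that, for large $k$,
$$\sum_{i=0}^b\mathrm{Ind}(v_i)\le \mathrm{Ind}(u_k)\le \mathrm{Ind}^0(u_k)\le\sum_{i=0}^b\mathrm{Ind}^0(v_i).\tag{1}$$

In dimension two, such estimates are due to Yin [Y], Da Lio–Gianocca–Rivière [DGR] and Hirsch–Lamm [HL]. Michelat [M] obtained (1) for biharmonic maps on the flat four-ball and proposed the extension to polyharmonic maps. There are analogues for Willmore immersions (Michelat–Rivière), Yang–Mills connections (Gauvrit–Laurain), and the Ginzburg–Landau and Sacks–Uhlenbeck approximations (Da Lio–Gianocca, Da Lio–Rivière–Schlagenhauf). In every version I know, the upper bound is the full sum in (1). This account is from memory.

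We lower that upper bound, and prove the resulting inequality for energies of every order on curved domains.

### Energies

All data are smooth. Let $\Sigma$ be a compact Riemannian manifold of dimension $d=2m$, $m\ge1$, possibly with boundary. Let $N^n\subset\mathbb R^\ell$ be a closed submanifold, with tangent projections $P(\cdot)$.

A *monomial* is an expression $T(x,u)(\nabla^{j_1}u,\dots,\nabla^{j_a}u)$, with $T$ multilinear and all orders $j_1,\dots,j_a\ge1$. Its *degree* is $a$ and its *weight* is $j_1+\dots+j_a$. We extend coefficients to $u\in\mathbb R^\ell$ with compact support. An energy of maps $\Sigma\to N$ is *admissible* if, up to boundary terms,
$$E(u)=\int_\Sigma \tfrac12|\nabla^mu|^2+R(u),$$
where $R$ is a finite sum of monomials of degree $\ge2$, weight $\le d$ and orders $\le m$, none of the form $T(\nabla^mu,\nabla^mu)$.

The extrinsic polyenergy $\frac12\int|\Delta^{m/2}u|^2$ is admissible, by integration by parts and the Ricci identities. (For odd $m$, read $\nabla\Delta^{(m-1)/2}u$.) So are the intrinsic polyenergies, since intrinsic and ambient derivatives of $du$ differ by monomials of the same weight and degree $\ge2$.

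The *frozen energy* $E_x$ on $T_x\Sigma=\mathbb R^d$ is obtained by freezing the metric and coefficients at $x$ and discarding terms of weight $<d$. Let $\mathcal E$ and $\mathcal E_x$ be the tangential Euler–Lagrange operators. With $\iota(y)=y/|y|^2$, say that $E$ has *Möbius type* if
$$\mathcal E_x(v\circ\iota)=|y|^{-2d}\,\mathcal E_x(v)\circ\iota\quad\text{for all }x,v.$$
All extrinsic polyenergies have Möbius type, by the Kelvin transform. So does the intrinsic bienergy, because $|(\Delta u)^\top|^2=|\Delta u|^2-|\mathrm{tr}\,\mathrm{II}(du,du)|^2$ and the last term is a conformally invariant density in dimension four.

Let $\mathfrak g$ be a vector space of vector fields on $N$ whose flows send critical points to critical points. For intrinsic energies one may take all Killing fields of $N$. For extrinsic ones, one may take the Euclidean Killing fields tangent to $N$.

### Bubble convergence

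We suppress $k$ in the following notation. For $1\le i\le b$, take points $x_i\to x_i^\infty\in\operatorname{int}\Sigma$ and scales $\rho_i\to0$. Put $X_i=\mathbb R^d$ and $\phi_i(y)=\exp_{x_i}(\rho_iy)$, using fixed local orthonormal frames. Put $X_0=\Sigma$, $\phi_0=\mathrm{id}$, $\rho_0=h_0=1$, and
$$h_i=\big(\rho_i^2+\mathrm{dist}(\cdot,x_i)^2\big)^{1/2},\qquad r=\min_{0\le i\le b}h_i,\qquad \lambda=\sum_{i=0}^b\frac{\rho_i}{h_i^2},\qquad\theta=r\lambda .$$
Then $r\le\theta\le b+1$. The neck regions are where $\theta$ is small.

Smooth critical points $u_k$ *bubble converge* to $(v_0,\dots,v_b)$ if the following hold.

* **(B0)** $\sum_{j=1}^m\int|\nabla^ju_k|^{d/j}\le C$. Equivalently, $u_k$ is bounded in $W^{m,2}$.
* **(B1)** For distinct $i,j\ge1$, either $h_j(x_i)/\rho_i\to\infty$, or $\rho_j/\rho_i\to0$ and $\phi_i^{-1}(x_j)$ converges. Let $S_i$ be the set of these limits, $S_0=\{x_1^\infty,\dots,x_b^\infty\}$, and $X_i^*=X_i\setminus S_i$.
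* **(B2)** $u_k\circ\phi_i\to v_i$ in $C^\infty_{\rm loc}(X_i^*)$, up to $\partial\Sigma$ when $i=0$.
* **(B3)** If $\theta(y_k)\to0$ along a subsequence, then $\int_{B(y_k,r(y_k)/2)}|\nabla u_k|^d\to0$ along it.

This is the usual notion with interior concentration, after passing to a subsequence. Condition (B3) says that no bubble has been omitted. It follows from the energy identity for $\int|\nabla u_k|^d$, as in [LR]. Constant ("ghost") bubbles need not be listed.

We shall see that $v_i$ extends smoothly over $S_i$, and that $p_i=v_i(\infty)$ exists for $i\ge1$. Let $Q_k$ and $Q^0$ be the second variations of $E$ at $u_k$ and $v_0$, on tangent fields in $W_0^{m,2}(\Sigma)$. For $i\geq 1$, let $Q^i$ be that of $E_{x_i^\infty}$ at $v_i$, on tangent fields in $W^{m,2}(S^d)$, where $S^d=\mathbb R^d\cup\{\infty\}$. Index and nullity refer to these forms.

Put $\langle y\rangle=(1+|y|^2)^{1/2}$, $U_0=1$, and $U_i=\langle y\rangle^{-2}$ for $i\ge1$. Call a bubble *isolated* if no other bubble has the same concentration point. Define $W_i\subset T_{p_i}N$ by
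$$W_i=\begin{cases}\mathfrak g(p_i)+\operatorname{im}d(v_i\circ\iota)_0&\text{if $E$ has Möbius type and $v_i$ is isolated,}\\ \mathfrak g(p_i)&\text{otherwise.}\end{cases}$$
In the first case $v_i\circ\iota$ is smooth at $0$, as shown in Section 5.

### The result

**Theorem.** *Let $E$ be admissible and let $u_k$ bubble converge to $(v_0,\dots,v_b)$.*

**(A)** *For every $l$, the $l$-th eigenvalue of $Q_k$ relative to $\int\lambda^d|w|^2$ converges to the $l$-th eigenvalue of $\bigoplus_iQ^i$ relative to $\sum_i\int U_i^d|w^i|^2$.*

**(B)** *For all large $k$,*
$$\boxed{\ \sum_{i=0}^b\mathrm{Ind}(v_i)\le \mathrm{Ind}(u_k)\le\mathrm{Ind}^0(u_k)\le\sum_{i=0}^b\mathrm{Ind}^0(v_i)-\sum_{i=1}^b\dim W_i.\ }\tag{2}$$

**(C)** *For every $m,b\ge1$, there is an admissible example with $b$ nonconstant bubbles and $\dim W_i=n$ in which both outer inequalities are equalities.*

This improves [M] in three ways.

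1. **The upper bound is smaller.** For round spheres, equivariantly embedded homogeneous targets, and all homogeneous targets in the intrinsic case, it drops by $b\dim N$, for every bubble tree. For an arbitrary target, each isolated biharmonic bubble lowers it by at least the rank of its differential at infinity. To my knowledge this is new even for harmonic maps.
2. **All orders are covered**, extrinsic and intrinsic, on curved domains. This settles the extension proposed in [M].
3. **The whole weighted spectrum converges.**

The examples in (C) use conformally invariant energies, which for $m=2$ means the Paneitz energy. I do not claim that (2) is attained for each individual energy or target.

**Credit for methods.** Diagonalising with a $k$-dependent weight comes from [Y, DGR, HL]. Pohozaev identities are used for higher-order necks in [LR, LY, AY]. The weighted blow-up argument of Section 3 is in the style of [DHR]. The correction in (2) comes from multiplying Jacobi fields by regularised Green functions, a variant of Jacobi's classical substitution.

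## 2. Preliminaries

Constants are independent of $k$, which is always large. Fix a smooth cutoff $\psi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.

We use three standard facts in dimension $d=2m$.

* **Hardy–Rellich.** For $1\le j\le m$ and $w\in C_c^\infty(\mathbb R^d)$, one has $\int|y|^{2j-d}|\nabla^jw|^2\le C\int|\nabla^mw|^2$.
* **Sobolev and capacity.** On compact manifolds, $W^{m,2}\subset L^p$ for all $p<\infty$. Smooth functions vanishing near a given finite set are dense.
* **Conformal covariance** [B]. Under stereographic projection, $\int_{\mathbb R^d}|\nabla^mw|^2=\int_{S^d}w\mathcal Pw$, where $\mathcal P=\prod_{j=0}^{m-1}(-\Delta+j(d-1-j))$. This form is conformally invariant. In particular, $\int|\nabla^mw|^2+\langle y\rangle^{-2d}|w|^2$ is equivalent to the squared $W^{m,2}(S^d)$ norm.

**Lemma 1.**

(a) *For $N$-valued maps, $\mathcal E(u)=(-\Delta)^mu-\mathcal N(u)$, where $\mathcal N$ is a sum of monomials of degree $\ge1$, weight $\le d$ and orders $\le d-1$.*

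(b) *The second variation has a symmetric density $q(w,w')=\langle\nabla^mw,\nabla^mw'\rangle+\kappa(w,w')$. Here $\kappa$ is a sum of terms*
$$T(x,u)(\nabla^iw,\nabla^jw',\nabla^{j_1}u,\dots,\nabla^{j_a}u),\qquad a\ge0,\quad 0\le i,j\le m,\quad i+j<d,$$
*of total weight $\le d$.*

(c) *An $\mathbb R^\ell$-valued solution $f\in W^{d,p}$, $p>1$, of $(-\Delta)^mf=\mathcal N(f)$ is smooth, with interior bounds controlled by its $W^{d,p}$ norm.*

*The same holds for $E_x$, uniformly in $x$, with all weights equal to $d$.*

*Proof.* (a) Two orders in a monomial of $R$ have sum at most $d-1$. Integration by parts therefore gives $\mathcal E(u)=P(u)(-\Delta)^mu$ plus terms of the stated form. Differentiating $(1-P(u))\nabla u=0$ shows that $(1-P(u))\Delta^mu$ also has that form.

(b) Let $\Pi$ be the nearest point projection onto $N$. Insert $\Pi(u+tw)=u+tw+\frac{t^2}2D^2\Pi(u)(w,w)+O(t^3)$ into $E$ and use the Leibniz rule.

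(c) Write $1/p=1-\alpha$. By Sobolev embedding, $\nabla^jf\in L^s_{\rm loc}$ whenever $1/s>(j/d-\alpha)_+$. In a monomial, either at least two factors have $j/d>\alpha$, or at most one does. Hence $\mathcal N(f)\in L^s_{\rm loc}$ whenever
$$1>1/s>\max(1-2\alpha,\ 1-\alpha-1/d,\ 0),$$
and then $f\in W^{d,s}_{\rm loc}$. Finitely many repetitions reach any finite exponent. Schauder estimates finish the proof. ∎

Set $d\mu=r^{-d}d\mathrm{vol}$ and $d\nu=\lambda^dd\mathrm{vol}=\theta^dd\mu$, and write
$$[w]'=\sum_{j=1}^mr^j|\nabla^jw|,\qquad [w]=|w|+[w]',\qquad\|w\|_k^2=\int|\nabla^mw|^2+\int|w|^2d\nu .$$
Since $\lambda\ge1$, this norm controls the $W^{m,2}(\Sigma)$ norm.

**Lemma 2.**

(a) *Locally uniformly on $X_i^*$, we have $\rho_i\lambda\circ\phi_i\to U_i$ and $\rho_i^{-1}r\circ\phi_i\to\min(U_i^{-1/2},\mathrm{dist}(\cdot,S_i))$. For compact sets $C_i\subset X_i^*$, the sets $\phi_i(C_i)$ are eventually disjoint.*

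(b) *For each $\tau>0$, there are such compact sets with $\{\theta\ge\tau\}\subset\bigcup_i\phi_i(C_i)$ for large $k$.*

(c) *For all $x,x'$,*
$$\frac{\theta(x)}{\theta(x')}\le\frac{(r(x)+\mathrm{dist}(x,x'))^2}{r(x)r(x')}.$$

(d) *For every $\epsilon>0$,*
$$\int\theta^\epsilon d\mu\le C_\epsilon,\qquad\int\theta^\epsilon[w]^2d\mu\le C_\epsilon\|w\|_k^2,\qquad\int\theta^\epsilon[w]\,d\mu\le C_\epsilon\|w\|_k.$$

*Proof.* (a) Let $j\ne i$. By (B1), either $h_j\circ\phi_i/\rho_i\to\infty$, or this ratio tends to the distance from a point of $S_i$ and $\rho_j/\rho_i\to0$. In both cases $\rho_i\rho_j/h_j^2\to0$ on $\phi_i(C_i)$. This gives the limits. It also shows that the $i$-th summand of $\lambda$ exceeds $\lambda/2$ there, which gives disjointness.

(b) If $\theta\ge\tau$, then $r\rho_i/h_i^2\ge\tau':=\tau/(b+1)$ for some $i$. Since $r,\rho_i\le h_i$, we get $h_i\le\rho_i/\tau'$ and $r\ge\tau'\rho_i$.

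(c) Use $h_i(x')\le h_i(x)\big(1+\mathrm{dist}(x,x')/r(x)\big)$.

(d) We may assume $\epsilon<1$. Then $\theta^\epsilon r^{-d}\le\sum_{i,j}(\rho_i/h_i^2)^\epsilon h_j^{\epsilon-d}$. Terms with $i=0$ or $j=0$ have bounded integral. Each other term is at most $f(\mathrm{dist}(\cdot,x_i))+f(\mathrm{dist}(\cdot,x_j))$, where
$$f(t)=\Big(\frac{\rho_i}{\rho_i^2+t^2}\Big)^\epsilon t^{\epsilon-d},$$
because both factors of $f$ decrease. The integral $\int_0^\infty f(t)t^{d-1}dt$ is finite and independent of $\rho_i$. This proves the first bound.

Hardy–Rellich at each $x_i$ gives $\int([w]')^2d\mu\le C\|w\|_k^2$. Next apply the Sobolev inequality on $\Sigma$ to $w$, and on $S^d$ to $(\chi w)\circ\phi_i$, where $\chi$ is a fixed cutoff near $x_i^\infty$. This gives $\|w\|_{L^p(\nu)}\le C_p\|w\|_k$ for all $p<\infty$. By the first bound, $\theta^{\epsilon-d}$ is bounded in $L^s(\nu)$ for some $s>1$. Hölder's inequality now controls $\int\theta^\epsilon|w|^2d\mu=\int\theta^{\epsilon-d}|w|^2d\nu$, proving the second bound. The third follows by Cauchy–Schwarz. ∎

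## 3. Decay on the whole bubble tree

**Proposition 3.** *For every $j\ge1$, we have $r^j|\nabla^ju_k|\le C_j\theta^{1/2}$ on $\Sigma$.*

*Proof.* **Step 1: rough bounds.** Suppose $\theta(y_k)\to0$. Let $B_k$ be the ball in (B3), and put $n_k=\sum_{j=1}^{d-1}|\nabla^ju_k|^{1/j}$.

We claim that $\mathrm{dist}(\cdot,\partial B_k)\,n_k$ is uniformly bounded on $B_k$. Otherwise, rescale at a maximum point so that $n_k(0)=1$ and $n_k\le2$ on the unit ball. Lemma 1(a) and interior $L^p$ estimates give subconvergence in $C^{d-1}_{\rm loc}$. The limit is constant by (B3), contradicting $n_k(0)=1$.

Elliptic estimates and (B3) now give $(r^j|\nabla^ju_k|)(y_k)\to0$ for all $j\geq1$. Together with (B2) and Lemma 2(b), this shows $r^j|\nabla^ju_k|\le C_j$ on $\Sigma$.

In each monomial of $\mathcal N$, regard all but one derivative factor as coefficients. Then $u_k$, minus any constant, solves a linear elliptic system whose coefficients are smoothly bounded at scale $r$. By interior estimates and Lemma 2(c), it suffices to prove the proposition for $j=1$. Near $\partial\Sigma$ it follows from (B2).

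**Step 2: blow-up.** Suppose that $\max r|\nabla u_k|\theta^{-1/2}\to\infty$ along a subsequence, with the maximum attained at $y_k$. Put $s_k=r(y_k)$ and $\epsilon_k=s_k|\nabla u_k(y_k)|$. By Step 1,
$$\theta(y_k)\to0,\qquad\epsilon_k\to0,\qquad s_k\le\theta(y_k)=o(\epsilon_k^2).\tag{3}$$
Let $\tilde u_k(y)=u_k(\exp_{y_k}(s_ky))$ and $w_k=(\tilde u_k-\tilde u_k(0))/\epsilon_k$.

If $h_i(y_k)/s_k$ stays bounded, then $\rho_i/s_k\le C\theta(y_k)\to0$. So, along a subsequence, $r/s_k$ converges in these coordinates to $\varrho=\mathrm{dist}(\cdot,Z)$, where $Z$ is finite, nonempty and does not contain $0$. Maximality and Lemma 2(c) give
$$\limsup|\nabla w_k|\le(\varrho+|y|)\varrho^{-3/2}$$
locally uniformly off $Z$. By the linear system, $w_k$ subconverges smoothly on $\mathbb R^d\setminus Z$ to some $w$ with $|\nabla w(0)|=1$.

Monomials of $\mathcal N$ of weight $d$ have degree at least two, and the others gain a factor $s_k$ under rescaling. Hence $\Delta^mw=0$ off $Z$.

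The gradient bound gives $w=O(|y-z|^{-1/2})$ near $z\in Z$ and $w=O(|y|^{1/2})$ at infinity. Testing the distribution $\Delta^mw$ against $\varphi((y-z)/t)$ gives $O(t^{-1/2})$ as $t\to0$, so it contains no derivatives of Dirac masses. Recall that $(-\Delta)^m\log(1/|y|)=\gamma\delta_0$ with $\gamma>0$. Liouville's theorem yields
$$w=c+\sum_{z\in Z}a_z\log|y-z|.$$
We show that each $a_z$ vanishes, contradicting $|\nabla w(0)|=1$.

**Step 3: the Pohozaev identity.** For a Lagrangian $F$ and a vector field $X$, put
$$\begin{aligned}S_X(F,u)&=DF(u)[X\cdot\nabla u]-\operatorname{div}(F(u)X)\\&=\sum_{\alpha\ne0}\partial_{u_\alpha}F\cdot[\partial^\alpha,X\cdot\nabla]u-F\operatorname{div}X-X\cdot\partial_yF.\end{aligned}$$
Its integral vanishes if $u$ is critical and $X$ has compact support. The second line shows that $S_X$ preserves the degree of monomials and raises no order.

The map $\tilde u_k$ is critical for $F_k^0+F_k^1$. Here $F_k^0$ is the density of $E_{y_k}$, and $F_k^1$ consists of monomials of weight $\le d$ and orders $\le m$, with coefficients $O(s_k)$ in $C^1_{\rm loc}$. Take $X=\psi(|y-z|/t)(y-z)$, with $t$ small and fixed. By (B0), scale invariance and Hölder's inequality, $\int S_X(F^1_k,\tilde u_k)=O(s_k)$.

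On $B_t(z)$, the density $S_X(F_k^0,\tilde u_k)$ vanishes identically, because $F_k^0$ has weight exactly $d$ and does not depend on $y$. On the annulus $B_{2t}(z)\setminus B_t(z)$, every monomial of $F_k^0$ other than $\frac12|\nabla^mu|^2$ has degree $\ge3$ and contributes $O(\epsilon_k^3)$. Divide by $\epsilon_k^2$ and use (3):
$$\int_{B_{2t}(z)\setminus B_t(z)}\langle\nabla^mw,\nabla^m(X\cdot\nabla w)\rangle-\tfrac12\operatorname{div}(|\nabla^mw|^2X)=0.$$
Rescale to $B_2\setminus B_1$ and let $t\to0$. This replaces $w$ by $a_z\log|y|$ and $X\cdot\nabla w$ by $a_z\psi(|y|)$. We obtain
$$|a_z|^2\big(-\gamma+\tfrac12\gamma'\big)=0,\qquad\gamma'=\int_{S^{d-1}}\big|\nabla^m\log|y|\big|^2.$$
To compute $\gamma'$, test the fundamental solution against $\min(L,\log^+(1/|y|))$, smoothed at unit scale in $\log|y|$. This gives $\gamma L=\gamma'L+O(1)$ as $L\to\infty$. So $\gamma'=\gamma$, and $a_z=0$. ∎

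Passing to the limit with Lemma 2(a) gives, for $j\ge1$,
$$|\nabla^jv_i|\le C|y-z|^{1/2-j}\ \text{ near }z\in S_i,\qquad|\nabla^jv_i|\le C|y|^{-1/2-j}\ \text{ near }\infty.\tag{4}$$
Thus $p_i$ exists. Also $v_i\in W^{d,p}$ near $S_i$ for some $p>1$, so it is smooth there by Lemma 1(c).

Each term of $\kappa$ contains a derivative of $u_k$ or has weight $<d$. Since $r\le\theta$, we get
$$r^d|\kappa(w,w')|\le C\theta^{1/2}[w][w'].\tag{5}$$
Let $\mathcal L_k=D\mathcal E(u_k)$ be the Jacobi operator. Then $Q_k(w,w')=\int\mathcal L_kw\cdot w'$ when one of the fields has compact support in the interior. In the same way as (5),
$$r^d|\mathcal L_kw|\le Cr^d|\nabla^dw|+C\theta^{1/2}\sum_{j<d}r^j|\nabla^jw|.\tag{6}$$

## 4. Proof of (A)

Let $\mathcal H_i$ be the domain of $Q^i$, and write $Q^i(w)=\int|\nabla^mw|^2+K^i(w)$. Define $K_k$ from $Q_k$ in the same way.

For $i\ge1$, the Hardy–Rellich, Hölder and Sobolev inequalities give
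$$\int_{\mathbb R^d}\langle y\rangle^{-1/4}\sum_{j=0}^m\langle y\rangle^{2j-d}|\nabla^jw|^2\le C\|w\|_{W^{m,2}(S^d)}^2.$$
By (4), the density of $K^i$ is bounded by this integrand times $C\langle y\rangle^{-1/4}$. It has no term with two derivatives of $w$ of order $m$. Rellich's theorem therefore shows that $K^i$ is compact, and the same is true of $K^0$. So each $Q^i$ has discrete spectrum tending to $+\infty$.

The same estimate shows that multiplication by $P(v_i)$ is bounded on $W^{m,2}$. Hence smooth tangent fields compactly supported in the interior of $X_i^*$ are dense in $\mathcal H_i$.

**Lemma 4.** *Let $w_k$ be in the domain of $Q_k$, with $\|w_k\|_k\le C$. Along a subsequence, $w_k\circ\phi_i\rightharpoonup w^i\in\mathcal H_i$ locally in $W^{m,2}$, and*
$$\int|w_k|^2d\nu\to\sum_i\int U_i^d|w^i|^2,\qquad K_k(w_k)\to\sum_iK^i(w^i),\qquad\liminf Q_k(w_k)\ge\sum_iQ^i(w^i).$$

*Proof.* The fields $w_k$ are bounded in $W_0^{m,2}(\Sigma)$, and the fields $(\chi w_k)\circ\phi_i$ are bounded in $W^{m,2}(S^d)$. Their weak limits are tangent by (B2).

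On each $\phi_i(C_i)$, the first two integrals converge by (B2), Lemma 2(a) and Rellich's theorem. On $\{\theta<\tau\}$ both are $O(\tau^{1/4})$, by (5) and Lemma 2(d). Let the $C_i$ exhaust $X_i^*$ and use Lemma 2(b) to get the two limits. The last claim follows by lower semicontinuity of $\int|\nabla^mw|^2$ on the disjoint sets $\phi_i(C_i)$. ∎

It follows that, for large $k$,
$$\|w\|_k^2\le2Q_k(w)+C\int|w|^2d\nu.\tag{7}$$
Otherwise there would be $w_k$ with $\|w_k\|_k=1$, $Q_k(w_k)\le\frac12$ and $\int|w_k|^2d\nu\to0$. All limits $w^i$ would vanish, so $K_k(w_k)\to0$ and $Q_k(w_k)\to1$, a contradiction.

Let $\sigma_l^k$ and $\sigma_l$ be the eigenvalues in (A). Smooth tangent fields $w^i$ compactly supported in the interior of $X_i^*$ transplant to $\sum_iP(u_k)(w^i\circ\phi_i^{-1})$, and both quadratic forms converge on these fields. Density and the min–max principle give $\limsup\sigma_l^k\le\sigma_l$.

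By (7), the first $l$ orthonormal eigenfields of $Q_k$ are then bounded in $\|\cdot\|_k$. Apply Lemma 4 to them and their linear combinations, along a subsequence realising $\liminf\sigma_l^k$. The limits are orthonormal, and the Rayleigh quotient on their span is at most $\liminf\sigma_l^k$. Thus $\sigma_l\le\liminf\sigma_l^k$. This proves (A), and hence (1). ∎

## 5. Almost Jacobi fields

Fix small disjoint balls around the points of $S_0$. Let $D_i$ be the one centred at $x_i^\infty$.

**Lemma 5.** *For each $i\ge1$ there are linear maps $a\mapsto J_i(a)$, depending on $k$, from $W_i$ to tangent fields along $u_k|_{D_i}$, with the following properties.*

(i) *For $|a|\le1$, the field $J=J_i(a)$ satisfies*
$$|J|\le C,\qquad[J]'\le C\theta^{1/2},\qquad r^d|\mathcal L_kJ|\le Cr^{1/64}.\tag{8}$$

(ii) *$J_i(a)\circ\phi_i$ converges locally uniformly on $X_i^*$ to a field whose limit at infinity is $a$.*

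(iii) *If $v_i$ is not isolated, then $\mathcal L_kJ_i(a)=0$.*

*Proof.* It suffices to treat a basis of $W_i$ chosen from its two defining subspaces. For $a=\xi(p_i)$ with $\xi\in\mathfrak g$, take $J=\xi(u_k)$. This is an exact Jacobi field, and Proposition 3 gives (8).

It remains to treat $a=d(v_i\circ\iota)_0e$, with $e\in\mathbb R^d$, when $v_i$ is isolated and $E$ has Möbius type. Write $\rho=\rho_i$ and $\tilde u=u_k\circ\phi_i$. On $\phi_i^{-1}(D_i)$,
$$r\asymp\rho\langle y\rangle,\qquad\theta\asymp\langle y\rangle^{-1}+\rho\langle y\rangle.$$
The notation $f=O_*(\eta)$ means $\langle y\rangle^j|\nabla^jf|\le C_j\eta$ for every $j\ge0$.

**Step 1: a conformal field.** The rescaled Euler–Lagrange operator differs from $\mathcal E_{x_i}$ by monomials of weights $j\le d$ with coefficients $O_*(\rho\langle y\rangle^{1+j-d})$. Hence
$$\mathcal E_{x_i}(\tilde u)=O_*(\rho\langle y\rangle^{1-d}).\tag{9}$$
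The field $X=|y|^2e-2(e\cdot y)y$ generates the maps $y\mapsto\iota(\iota(y)+te)$. Put $V=X\cdot\nabla\tilde u=O_*(\langle y\rangle)$. Differentiating the covariance of $\mathcal E_{x_i}$ under these maps gives
$$D\mathcal E_{x_i}(\tilde u)V=(X\cdot\nabla+\operatorname{div}X)\,\mathcal E_{x_i}(\tilde u).$$
Using (9) and the same comparison of operators, we obtain
$$r^d|\mathcal L_kV|\le C\rho\langle y\rangle^2.\tag{10}$$
The field $V$ may be large far from the bubble, so we modify it there.

**Step 2: comparison with a solution smooth at infinity.** Let $\hat u=\tilde u\circ\iota$. By Proposition 3, $|\nabla^j\hat u|\le C_j|z|^{1/2-j}$ for $j\geq1$ and $\rho^{1/2}\le|z|\le1$. Choose a value $c$ of $\hat u$ on $|z|=\rho^{1/2}$, and set
$$\bar u=c+\big(1-\psi(|z|/\rho^{1/2})\big)(\hat u-c).$$
This map satisfies the same derivative bounds on $B_1$. Let $\mathcal N$ be the nonlinearity of $E_{x_i}$, and put $\omega=(-\Delta)^m\bar u-\mathcal N(\bar u)$. By (9) and covariance,
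$$|\omega|\le C\rho^{1/4}|z|^{-d}\mathbf 1_{\{|z|\ge\rho^{1/2}\}}.$$
With $1/p=1-1/(4d)$, this gives $\|\omega\|_{L^p}\le C\rho^{1/8}$.

By the Sobolev and Hölder inequalities, $\mathcal N:W^{d,p}(B_1)\to L^p(B_1)$ is smooth, uniformly in $k$. Its derivative vanishes at constants, because all its monomials have degree $\ge2$. The equation is scale invariant, and after rescaling $B_\delta$ to $B_1$, the map $\bar u$ lies within $C\delta^{1/2}$ of a constant in $W^{d,p}$.

Let $\Gamma:L^p\to W^{d,p}$ be the right inverse of $(-\Delta)^m$ given by the fundamental solution. For a small fixed $\delta$, in the rescaled variables, the map
$$\varphi\mapsto\Gamma\big(\mathcal N(\bar u+\varphi)-\mathcal N(\bar u)-\omega\big)$$
is therefore a contraction of a ball of radius $C\rho^{1/8}$. We obtain $f_k$ on $B_\delta$ with
$$(-\Delta)^mf_k=\mathcal N(f_k),\qquad\|f_k-\bar u\|_{W^{d,p}}+\|f_k-\bar u\|_{C^0}\le C\rho^{1/8}.$$
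By Lemma 1(c), the $f_k$ are bounded in $C^\infty_{\rm loc}(B_\delta)$. They converge to $v_i\circ\iota$ away from $0$. So this map is smooth at $0$, and the convergence is smooth. Interpolation on dyadic annuli gives
$$|z|^j|\nabla^j(f_k-\hat u)|\le C_j\rho^{1/16}\qquad(2\rho^{1/2}\le|z|\le\delta/2).\tag{11}$$

**Step 3: the modified field.** Note that $V=(\partial_e\hat u)\circ\iota$. Put $Y=(\partial_ef_k)\circ\iota$ and $\psi_\delta=\psi(\delta|y|/2)$, and define
$$J=P(\tilde u)\big(\psi_\delta V+(1-\psi_\delta)Y\big).$$
We have $|Y|\le C$ and $|y|^j|\nabla^jY|\le C_j/|y|$ for $j\ge1$. Thus $|J|\le C$ and $r^j|\nabla^jJ|\le C_j\theta^{1/2}$ on $D_i$ for all $j\ge1$.

On $|y|\le\rho^{-1/32}$, (11) gives $J-V=O_*(\rho^{1/32})$. So $r^d|\mathcal L_kJ|\le C\rho^{1/32}$ there, by (6) and (10). On the rest of $D_i$, (6) gives
$$r^d|\mathcal L_kJ|\le C\theta^{1/2}\le C(\rho^{1/64}+r^{1/2}).$$
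Since $\rho\le Cr$, this proves (8). Finally, $J\to(\partial_e(v_i\circ\iota))\circ\iota$, whose limit at infinity is $a$. ∎

## 6. Proof of (B)

Let $\chi_i\in C_c^\infty(D_i)$ be a fixed cutoff equal to $1$ near $x_i^\infty$, the same for bubbles with the same concentration point. Define
$$G_i=\chi_i\log(1/h_i).$$
Then
$$|G_i|\le C+|\log r|,\qquad[G_i]'\le Cr/h_i\le C,\qquad r^d|(\nabla^*)^m\nabla^mG_i|\le C\theta.\tag{12}$$
For the last bound, note that $\Delta^m\log\langle y\rangle=O(\langle y\rangle^{-d-2})$. In normal coordinates at $x_i$, this gives $|(\nabla^*)^m\nabla^mG_i|\le C(\rho_i^2h_i^{-d-2}+h_i^{1-d})$.

For $a=(a_i)\in W:=\bigoplus_{i\ge1}W_i$, put
$$\zeta(a)=\sum_iG_iJ_i(a_i).$$

**Proposition 6.** *There are $A_k\to\infty$ such that, for all $a\in W$ and all $w$ in the domain of $Q_k$,*
$$|Q_k(\zeta(a),w)|\le C|a|\,\|w\|_k,\qquad Q_k(\zeta(a))\ge A_k|a|^2.$$

*Proof.* Assume $|a|=1$, and write $J_i=J_i(a_i)$.

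**Step 1: the first bound.** The expression $q(G_iJ_i,w)-q(J_i,G_iw)$ is unchanged when a constant is added to $G_i$. To estimate it at a point, we may therefore assume that $G_i$ vanishes there. By (5), (8), (12) and the Leibniz rule,
$$q(G_iJ_i,w)-q(J_i,G_iw)=\langle\nabla^mG_i,\nabla^m(J_i\cdot w)\rangle+O(r^{-d}\theta^{1/2}[w]).$$
Integrate, and move all derivatives in the first term on the right onto $G_i$. By (12) and Lemma 2(d), the integral of the right side is $O(\|w\|_k)$.

Moreover, (8) and $r\le\theta$ give
$$(1+|\log r|)^2\,r^d|\mathcal L_kJ_i|\le C\theta^{1/128}.\tag{13}$$
So $\int q(J_i,G_iw)=\int G_i\,\mathcal L_kJ_i\cdot w=O(\|w\|_k)$ as well.

**Step 2: the Gram matrix.** We claim that
$$Q_k(G_iJ_i,G_jJ_j)=\int\langle\nabla^mG_i,\nabla^mG_j\rangle\,J_i\cdot J_j+O(1).\tag{14}$$
If $D_i\ne D_j$, the supports are disjoint. Assume $D_i=D_j$, and define the scalar differential operator
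$$\mathcal C(f)=q(J_i,fJ_j)-q(fJ_i,J_j).$$
It annihilates constants, so $r^d|\mathcal C(f)|\le C\theta^{1/2}[f]'$.

The bilinear expression $q(f_1J_i,f_2J_j)-q(f_1f_2J_i,J_j)-f_1\mathcal C(f_2)$ vanishes if either $f_1$ or $f_2$ is constant. Subtracting their values at a point, we see that it equals
$$\langle\nabla^mf_1,\nabla^mf_2\rangle\,J_i\cdot J_j+O(r^{-d}\theta^{1/2}[f_1]'[f_2]').$$
Take $f_1=G_i$ and $f_2=G_j$. The error has bounded integral by Lemma 2(d), and $\int q(G_iG_jJ_i,J_j)=O(1)$ by (13). It remains to prove
$$\int G_i\,\mathcal C(G_j)=O(1).\tag{15}$$

If $i=j$, then $\mathcal C=0$ by symmetry of $q$. If $i\ne j$, neither bubble is isolated, so both fields are exact Jacobi fields. Hence $\int\mathcal C(f)=0$ for every $f\in C_c^\infty(D_i)$.

Put $s=\rho_i+\rho_j+\mathrm{dist}(x_i,x_j)$. Take $f=\Phi(G_j)$, where $\Phi(0)=0$ and $\Phi'(t)=-\log(e^{-t}+s)$. All derivatives of $\Phi$ of order $\ge2$ are bounded independently of $s$. The chain rule gives $\mathcal C(f)=\Phi'(G_j)\mathcal C(G_j)+O(r^{-d}\theta^{1/2})$. Therefore
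$$\Big|\int G_i\,\mathcal C(G_j)\Big|\le C+C\int_{D_i}|G_i-\Phi'(G_j)|\,\frac r{h_j}\,\theta^{1/2}d\mu.$$
Where $\chi_i=1$, the inequalities $h_i\le h_j+s$ and $s\le2(h_i+h_j)$ give
$$0\le G_i-\Phi'(G_j)=\log\frac{h_j+s}{h_i}\le C\Big(1+\frac{h_j}{h_i}\Big).$$
The product with $r/h_j$ is thus bounded. It is also bounded on the rest of $D_i$, where $h_i,h_j\ge c>0$. Lemma 2(d) proves (15), and hence (14).

**Step 3: divergence.** Summing (14), we obtain, uniformly for $|a|=1$,
$$Q_k(\zeta(a))=\int\Big|\sum_j\nabla^mG_j\otimes J_j(a_j)\Big|^2+O(1).$$
Suppose this stays bounded along a subsequence of unit vectors $a^k\to a$. Passing to a further subsequence, choose $i$ with the smallest scale $\rho_i$ among the indices with $a_i\ne0$.

Rescale by $\phi_i$ and work on a compact subset of $X_i^*$. The $j$-th summand is then $O(|a_j^k|(\rho_i/h_j)^m)$. If $a_j=0$, it tends to zero. If $a_j\ne0$ and $j\ne i$, then $\rho_j\ge\rho_i$, so $h_j/\rho_i\to\infty$ by (B1), and it again tends to zero. Fatou's lemma and Lemma 5(ii) give
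$$\int_{\mathbb R^d}|\nabla^m\log\langle y\rangle|^2\,|J^\infty(y)|^2dy<\infty,$$
where $J^\infty(y)\to a_i\ne0$ at infinity. But $|\nabla^m\log\langle y\rangle|^2\sim c|y|^{-d}$ with $c>0$, so the integral diverges. This contradiction proves the second bound. ∎

**End of the proof of (B).** Fix $\tau>0$ smaller than the least positive eigenvalue of $\bigoplus_i Q^i$. By (A), for large $k$ the form $Q_k$ has exactly $\sum_i\mathrm{Ind}^0(v_i)$ eigenvalues below $\tau$. It suffices to show that at least $\dim W$ of them are strictly positive.

Suppose this fails along a subsequence. Then there is a unit vector $a\in W$ such that $\zeta=\zeta(a)$ is $\nu$-orthogonal to every eigenspace with eigenvalue in $(0,\tau)$. Let $\zeta_+$ be its spectral component in $[\tau,\infty)$. By (7), $\|\zeta_+\|_k^2\le C_\tau Q_k(\zeta_+)$. Proposition 6 gives
$$A_k\le Q_k(\zeta)\le Q_k(\zeta_+)=Q_k(\zeta,\zeta_+)\le C\|\zeta_+\|_k\le C'_\tau\,Q_k(\zeta_+)^{1/2}.$$
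So $Q_k(\zeta_+)$ is bounded, contradicting $A_k\to\infty$. This proves the upper bound in (2). The lower bound follows from (A). ∎

## 7. Proof of (C)

Take $\Sigma=S^d$ and $E(u)=\frac12\int u\cdot\mathcal Pu$. This energy is admissible, because $\mathcal P$ is a monic polynomial in $-\Delta$ without constant term. Let $N=(S^d)^b\subset(\mathbb R^{d+1})^b$. Then $n=bd$, and the rotations of the factors give $\dim W_i=n$.

The identity of $S^d$ is critical, because its coordinates are eigenfunctions of $\mathcal P$ with a common eigenvalue. Let $I$ be its index and $I^0$ its index plus nullity. By conformal invariance, every conformal diffeomorphism is critical and has the same two numbers. A constant map into $S^d$ has index $0$ and nullity $d$.

Let the $b$ components of $u_k$ be conformal dilations concentrating at $b$ distinct points. The sequence bubble converges. The map $v_0$ is constant, and $v_i$ is an inverse stereographic projection in the $i$-th factor and constant in the others. The second variation splits over the factors, so for $i\geq1$
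$$\mathrm{Ind}^0(u_k)=bI^0,\qquad\mathrm{Ind}^0(v_0)=bd,\qquad\mathrm{Ind}^0(v_i)=I^0+(b-1)d.$$
The right side of (2) is therefore
$$bd+b\big(I^0+(b-1)d\big)-b^2d=bI^0.$$
Also $\mathrm{Ind}(u_k)=bI=\sum_i\mathrm{Ind}(v_i)$. Both outer inequalities are equalities. ∎

There is a second family of equality cases for $m=1$. A rational map $S^2\to S^2$ of degree $D$ has index $0$ and nullity $4D+2$. Degrees add under bubbling, so (2) is an equality for every bubble tree of rational maps, whereas the upper bound in (1) is too large by $2b$.
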